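\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\IF}{\mathbf{1}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{Confidence Corridors for Multivariate Quantile Regression beyond the Bahadur Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantile regression process estimated with splines, or another local basis, in $d$ covariates. Let $N$ be the average number of observations per cell of the underlying partition. Whenever $N\ge C\log n$, we couple the estimator with a Gaussian process, uniformly in the covariate and the quantile level, with an error of order $(\log n)/N$ plus the approximation error of the basis. This is the Koml\'os--Major--Tusn\'ady rate for sample quantiles, and not even its logarithm can be improved. Arguments based on the Bahadur representation stop at $N^{-3/4}$. We work instead with an exact integration by parts formula for median regression with logistic errors.

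As an application we construct confidence corridors which are simultaneous in the covariate and the quantile level and require no density estimate. Their coverage error is of order $(\log n)^{3/2}/\sqrt N$, apart from terms due to bias and heteroscedasticity.
\end{abstract}

\section{Introduction}

Conditional quantiles describe how the whole distribution of a response, tails included, moves with a vector of covariates. The questions asked about them are often global. One wants to know whether a parametric form is adequate, or whether a treatment raises every quantile in every subpopulation. A confidence corridor (CC), which covers the entire function with a prescribed probability, answers such questions. Its accuracy depends on how well the law of the estimator, as a process, can be approximated.

The construction of CCs by Gaussian coupling goes back to Bickel and Rosenblatt (1973), and H\"ardle (1989) extended it to $M$-smoothers. Chao, Proksch, Dette and H\"ardle (2014) obtained CCs for kernel quantile and expectile regression with a multivariate covariate. They treat one quantile level at a time and require $nh^{3d}/(\log n)^2\to\infty$ for the bandwidth $h$. They also observe poor coverage of the asymptotic CC, and they regard the estimation of the error density as apparently unavoidable. For series estimators, Chao, Volgushev and Cheng (2017) and Belloni et al.\ (2019) studied the process indexed by the quantile level. The work closest to our setting is Cattaneo, Feng and Shigida (2024), who give strong approximations and uniform inference for partitioning-based estimators.

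These results on quantile regression share one plan. The estimator is replaced by the linear term of a Bahadur representation, and the linear term is approximated by a Gaussian process. The second step has improved steadily (Cattaneo and Yu, 2024; Cattaneo, Masini and Underwood, 2026). For maxima of sums, rates close to the root-$n$ rate are now known for general covariance matrices (Chernozhukov et al., 2026; Lopes and Masini, 2026). The first step cannot improve. By Kiefer (1970), the Bahadur remainder has exact order $N^{-3/4}(\log N)^{1/2}$ even for the quantiles of a sample of size $N$. Relative to the standard error, this route leaves an error of at least $N^{-1/4}$, however accurately the linear term is coupled.

In two parametric cases the remainder is known to be misleading. For sample quantiles, Cs\"org\H{o} and R\'ev\'esz (1978) derived a coupling with error $(\log n)/n$ from the theorem of Koml\'os, Major and Tusn\'ady (1975). For a fixed number of regressors, Portnoy (2012) reached $n^{-1}$ times a power of $\log n$. He used the exact density of regression quantiles and a local limit theorem, under a Cram\'er-type condition on the design. We know of no such result for splines, where the number of coefficients may be almost as large as the sample size and all coefficients interact.

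This paper makes three contributions. First, we couple the nonparametric quantile regression process with a Gaussian process at the rate $(\log n)/N$, where $N=nh^d$, in every dimension and down to $N\asymp\log n$. The rate is optimal. Second, the proof replaces linearization by an exact identity, which needs neither a local limit theorem nor smoothness of the design. Third, we obtain CCs that are simultaneous in the covariate and the quantile level and involve no estimated nuisance parameter.

Section \ref{sec:main} introduces the estimator and states the coupling, with a sketch of its proof. Section \ref{sec:cc} treats confidence corridors. The assumptions are collected after the references in Appendix \ref{app:ass}, and complete proofs follow in Appendix \ref{app:proofs}.

\section{Strong approximation of the quantile regression process}\label{sec:main}

\subsection{Prerequisites}

We condition throughout on the design points $X_1,\dots,X_n\in\cX=[0,1]^d$, $n\ge3$. The responses $Y_i$ are independent with distribution functions $F(\cdot|X_i)$. We write $Q(\tau|x)$ for the conditional quantile function and $f(\tau,x)$ for the conditional density at $Q(\tau|x)$. Fix $\tau_0\in(0,1/4)$ and let $T=[\tau_0,1-\tau_0]$.

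Divide $\cX$ into cubes of side $h$, called cells, and put $N=nh^d$. Let $p(x)\in\R^K$ be a basis whose elements have supports of diameter $O(h)$, such as tensor product B-splines or piecewise polynomials. Write $p_i=p(X_i)$. The estimator of Koenker and Bassett (1978) is
\[
\hat Q(\tau|x)=p(x)^\top\hat\beta(\tau),\qquad
\hat\beta(\tau)\in\arg\min_{b\in\R^K}\sum_{i=1}^n\rho_\tau(Y_i-p_i^\top b),
\]
where $\rho_\tau(u)=u\{\tau-\IF(u<0)\}$. Let $\beta(\tau)$ and $a_n$ be such that $|Q(\tau|x)-p(x)^\top\beta(\tau)|\le a_n$ for all $x\in\cX$ and $\tau\in T$. Define
\[
\Sigma=\sum_{i=1}^np_ip_i^\top,\qquad J(\tau)=\sum_{i=1}^nf(\tau,X_i)\,p_ip_i^\top .
\]
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm. A standard Brownian bridge in $\R^K$ has $K$ independent coordinates.

\subsection{Asymptotic results}

\begin{theorem}\label{thm:main}
Suppose that (A1)--(A4) hold, and let $A\ge1$. There is a constant $C$, depending only on $A$, $d$, $\tau_0$ and the constant $C_0$ of the assumptions, with the following property. If $N\ge C\log n$ and $a_n\le1/C$, then an extension of the probability space carries a standard Brownian bridge $\BB$ in $\R^K$ such that, with probability at least $1-n^{-A}$,
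\begin{equation}\label{eq:main}
\big\|\hat\beta(\tau)-\beta(\tau)-J(\tau)^{-1}\Sigma^{1/2}\BB(\tau)\big\|\le C\Big(\frac{\log n}{N}+a_n\Big)
\end{equation}
for all $\tau\in T$ and every choice of the minimizer $\hat\beta(\tau)$. On the same event,
\[
\sup_{x\in\cX,\,\tau\in T}\big|\hat Q(\tau|x)-Q(\tau|x)-p(x)^\top J(\tau)^{-1}\Sigma^{1/2}\BB(\tau)\big|\le C\Big(\frac{\log n}{N}+a_n\Big).
\]
\end{theorem}

\noindent{\bf Sketch of proof.}
Let $y$ be the median regression of independent variables $Z_i$ with the logistic distribution function $\Lambda(r)=1/(1+e^{-r})$. Since $y$ is shift equivariant,
\[
\E\nabla\varphi(y)=\E\Big[\varphi(y)\sum_ip_i\{2\Lambda(Z_i)-1\}\Big].
\]
The fit depends on a point that it does not interpolate only through the sign of its residual. Given these signs and $y$, the conditional mean of $2\Lambda(Z_i)-1$ is exactly $\Lambda(p_i^\top y)-\IF(Z_i<p_i^\top y)$. The optimality condition for $y$ then removes the indicators:
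\begin{equation}\label{eq:sketch}
\E\nabla\varphi(y)=\E\Big[\varphi(y)\Big\{\sum_ip_i\big(\Lambda(p_i^\top y)-\tfrac12\big)+O(1)\Big\}\Big].
\end{equation}
No empirical process remains, and the $O(1)$ term is the size of a single observation. Because $\Lambda$ is nearly linear at zero, \eqref{eq:sketch} is almost the integration by parts formula of a Gaussian law. It yields a coupling with an error of order $1/N$ in each coordinate.

Heteroscedastic errors are reduced to this case. Near its median, a law with a regular density resembles a mixture of a logistic law and two masses at $\pm\infty$. To handle all levels $\tau$, we split the sample by a median regression, split both halves again, and continue. The errors along each branch of this tree add up to $O\{(\log n)/N\}$. The resulting Gaussian process solves the estimating equations up to $O(\log n)$ observations per cell, and a stability argument gives \eqref{eq:main}.\hfill$\Box$

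\medskip
The dyadic scheme and the summation of errors along a branch come from Koml\'os, Major and Tusn\'ady (1975), and Portnoy (2012) used a dyadic scheme for regression quantiles. Writing the score of a statistic as a conditional expectation is classical (Stam, 1959). We believe that the identity \eqref{eq:sketch}, and the reduction of general quantile regression to it, are new.

\begin{proposition}[Optimality]\label{prop:lower}
Let $p$ consist of the indicators of the cells, let every cell contain exactly $N$ design points, and let the $Y_i$ be uniform on $[0,1]$, so that $a_n=0$. If $N/\log n\to\infty$, then with probability tending to one every function $q(\tau,x)$ that is continuous in $\tau$ satisfies
\[
\sup_{x\in\cX,\,\tau\in T}|\hat Q(\tau|x)-q(\tau,x)|\ge\frac{\log n}{4N}.
\]
\end{proposition}

\begin{remark}
The choice $h=1$ gives the linear quantile regression model with a fixed number of regressors. Theorem \ref{thm:main} then yields the rate $(\log n)/n$ for every bounded design with a well conditioned Gram matrix. Discrete regressors and heteroscedastic errors are allowed.
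\end{remark}

\begin{remark}
The proof uses that $\hat Q(\tau|\cdot)$ solves a single linear program. We make no claim about kernel weighted estimators, which solve a different program at each $x$, or about expectiles.
\end{remark}

\section{Confidence corridors without density estimation}\label{sec:cc}

\subsection{Asymptotic theory}

A distribution-free interval for a quantile is bounded by two order statistics. Zhou and Portnoy (1996) used regression quantiles in the same way in linear models, and we follow this idea. Let $\mathcal D\subset\cX\times T$ be nonempty, and let $w=w(x,\tau)\ge0$ be a nonrandom function on $\mathcal D$ with $\tau\pm w\in T$. Consider the corridor
\begin{equation}\label{eq:cc}
\hat Q(\tau-w|x)\le Q(\tau|x)\le\hat Q(\tau+w|x)\qquad\text{for all }(x,\tau)\in\mathcal D.
\end{equation}
Put $\mathbb Z(x,\tau)=p(x)^\top\Sigma^{-1/2}\BB(\tau)$ and
\[
\Pi(w)=\P\big\{\mathbb Z(x,\tau-w)\le w\text{ and }\mathbb Z(x,\tau+w)\ge-w\text{ for all }(x,\tau)\in\mathcal D\big\}.
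\]
This probability depends only on the design and can be simulated. Local heteroscedasticity is measured by
\[
\omega_n=\sup\big\{|f(\tau,x)-f(\tau,x')|:\ \tau\in T,\ |x-x'|\le h\big\}.
\]
It vanishes for identically distributed additive errors, and it is $O(h)$ if $f$ is Lipschitz in $x$.

\begin{theorem}\label{thm:cc}
Under the conditions of Theorem \ref{thm:main} and (B1), the probability of \eqref{eq:cc} differs from $\Pi(w)$ by at most
\begin{equation}\label{eq:cov}
C\Big\{\frac{(\log n)^{3/2}}{\sqrt N}+a_n\sqrt{N\log n}+\omega_n\log n\Big\},
\end{equation}
where $C$ does not depend on $\mathcal D$ or $w$.
\end{theorem}

The order $N^{-1/2}$ cannot be lowered. In the model of Proposition \ref{prop:lower}, with $\mathcal D$ a single point, the coverage is a binomial probability. As a function of $w$ it has jumps of order $N^{-1/2}$, whereas $\Pi$ is continuous.

\subsection{Implementation}

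\begin{corollary}[CC for the multivariate quantile regression process]\label{cor:cc}
Assume the conditions of Theorem \ref{thm:cc}. Let $\mathcal D\subset\cX\times[2\tau_0,1-2\tau_0]$ and $1/n\le\alpha<1$. There is a number $c_\alpha\le C\sqrt{\log n}$, depending only on $\alpha$, $\mathcal D$, the basis and the design, such that
\[
w(x,\tau)=c_\alpha\big\{\tau(1-\tau)\,p(x)^\top\Sigma^{-1}p(x)\big\}^{1/2}
\]
satisfies $\Pi(w)=1-\alpha$. The coverage of \eqref{eq:cc} then differs from $1-\alpha$ by at most \eqref{eq:cov}. With probability at least $1-1/n$, the width of the corridor is, uniformly on $\mathcal D$,
\[
\frac{2w(x,\tau)}{f(\tau,x)}+O\Big\{\Big(\frac{\log n}{N}\Big)^{3/4}+a_n\Big\}.
\]
\end{corollary}

The width thus adjusts to the unknown density, although the density is never estimated. Suppose that $Q(\tau|\cdot)$ has H\"older smoothness $s$, that the splines have order at least $s$, and that $f$ is H\"older continuous in $x$. Then $a_n=O(h^s)$. Any $h$ with
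\[
nh^d/(\log n)^3\to\infty,\qquad nh^{d+2s}\log n\to0
\]
gives asymptotically exact coverage, and no relation between $s$ and $d$ is needed. For linear splines, $s=2$, Lipschitz $f$ and $h\asymp n^{-1/(d+2)}$, the coverage error is $O\{n^{-1/(d+2)}(\log n)^{3/2}\}$. Since $\mathcal D$ may contain a continuum of levels, corridors for a treated and a control group can be compared to test conditional stochastic dominance over the whole range $[2\tau_0,1-2\tau_0]$.

\begin{thebibliography}{99}\small
\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
\bibitem{BCCF} Belloni, A., Chernozhukov, V., Chetverikov, D. and Fern\'andez-Val, I. (2019). Conditional quantile processes based on series or many regressors. \emph{J. Econometrics} 213, 4--29.
\bibitem{BR} Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.
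\bibitem{Bo} Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178, 827--860.
\bibitem{CFS} Cattaneo, M. D., Feng, Y. and Shigida, B. (2024). Uniform estimation and inference for nonparametric partitioning-based M-estimators. arXiv:2409.05715.
\bibitem{CMU} Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.
\bibitem{CY} Cattaneo, M. D. and Yu, R. R. (2024). Strong approximations for empirical processes indexed by Lipschitz functions. arXiv:2406.04191.
\bibitem{CPDH} Chao, S.-K., Proksch, K., Dette, H. and H\"ardle, W. (2014). Confidence corridors for multivariate generalized quantile regression. arXiv:1406.4421.
\bibitem{CVC} Chao, S.-K., Volgushev, S. and Cheng, G. (2017). Quantile processes for semi and nonparametric regression. \emph{Electron. J. Stat.} 11, 3272--3331.
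\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\bibitem{CCKK} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\bibitem{CT} Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 251--270.
\bibitem{CR} Cs\"org\H{o}, M. and R\'ev\'esz, P. (1978). Strong approximations of the quantile process. \emph{Ann. Statist.} 6, 882--894.
\bibitem{DMS} Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.
\bibitem{Ha} H\"ardle, W. (1989). Asymptotic maximal deviation of $M$-smoothers. \emph{J. Multivariate Anal.} 29, 163--179.
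\bibitem{Ki} Kiefer, J. (1970). Deviations between the sample quantile process and the sample df. In \emph{Nonparametric Techniques in Statistical Inference}, 299--319. Cambridge University Press.
\bibitem{KB} Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.
\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.
\bibitem{LM} Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\bibitem{OV} Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 361--400.
\bibitem{Po} Portnoy, S. (2012). Nearly root-$n$ approximation for regression quantile processes. \emph{Ann. Statist.} 40, 1714--1736.
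\bibitem{St} Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control} 2, 101--112.
\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{ZP} Zhou, K. Q. and Portnoy, S. L. (1996). Direct use of regression quantiles to construct confidence sets in linear models. \emph{Ann. Statist.} 24, 287--306.
\end{thebibliography}

\appendix
\section{Assumptions}\label{app:ass}

Let $1/h$ be an integer and $C_0\ge1$. A basis function is \emph{active} on a cell $\cl$ if it does not vanish identically there. For $b\in\R^K$, let $b_\cl$ be the subvector indexed by the functions active on $\cl$. We write $i\in\cl$ for $X_i\in\cl$.

\begin{itemize}
\item[(A1)] $|p(x)|\le C_0$ for all $x$, and at most $C_0$ functions are active on each cell. Every function is active somewhere, and the union of the cells on which it is active has diameter at most $C_0h$.
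\item[(A2)] Every cell contains at most $C_0N$ design points, and $\sum_{i\in\cl}(p_i^\top b)^2\ge N|b_\cl|^2/C_0$ for all $b$.
\item[(A3)] For every $x$, the function $F(\cdot|x)$ is continuous on a neighbourhood of the interval $[Q(\tau_0/2|x),Q(1-\tau_0/2|x)]$. On this interval it has a density which takes values in $[1/C_0,C_0]$ and is Lipschitz with constant $C_0$.
\item[(A4)] For every $\tau\in T$ there is $\beta(\tau)\in\R^K$ with $\sup_x|Q(\tau|x)-p(x)^\top\beta(\tau)|\le a_n$.
\item[(B1)] $|p(x)|\ge1/C_0$ for all $x$, and $p$ is Lipschitz with constant $C_0/h$ on each cell.
\end{itemize}

Tensor product B-splines of fixed order on equally spaced knots satisfy (A1) and (B1). Suppose that the $X_i$ are sampled from a density bounded away from zero and infinity, and that $N\ge C\log n$. Then (A2) holds for this basis with probability at least $1-n^{-A}$, by Bernstein's inequality and the linear independence of the B-splines active on a cell.

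\section{Proofs}\label{app:proofs}

\subsection{Notation and two lemmas}

Put $L=\log n$. Constants $c,C>0$ depend only on $A,C_0,d,\tau_0$. For vectors, $O(\cdot)$ refers to the maximum norm. For a random variable and $q\ge1$, $\|\cdot\|_q$ is the $L^q$ norm. Note that $K\le C_0n$.

We may assume that $Y_i=Q(U_i|X_i)$ with independent uniform variables $U_i$. Write $f_i(\tau)=f(\tau,X_i)$ for $\tau\in T$, and extend $f_i$ to $[0,1]$ by its values at the endpoints of $T$. Then $f_i$ takes values in $[1/C_0,C_0]$ and is $C$-Lipschitz. This also defines $J(\tau)$ on $[0,1]$.

For each index $k$, fix a point $x_k$ in a cell on which the $k$th function is active. Call a matrix \emph{local} if its $(k,l)$ entry vanishes unless $k$ and $l$ are active on a common cell. Each of its rows then has $O(1)$ nonzero entries. If $H$ is local and symmetric with spectrum in $[cM,CM]$, then
\begin{equation}\label{eq:decay}
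|(H^{-1})_{kl}|\le CM^{-1}e^{-c|x_k-x_l|/h},\qquad\sum_le^{-c|x_k-x_l|/h}\le C
\end{equation}
(Demko, Moss and Smith, 1984). Indeed, the $j$th term of the Neumann series of $H^{-1}$ has operator norm at most $CM^{-1}e^{-cj}$, and its $(k,l)$ entry vanishes when $|x_k-x_l|>Cjh$. By (A1)--(A3), the bound applies to $\Sigma$ and $J(\tau)$ with $M=N$.

The first lemma is a coordinatewise form of the transport argument of Otto and Villani (2000).

\begin{lemma}\label{lem:coupling}
Let $\Gamma$ be positive definite, and let $V,\xi$ be square integrable random vectors with
\[
\Gamma\,\E\nabla\varphi(V)=\E[(V+\xi)\varphi(V)]\qquad\text{for all }\varphi\in C_c^\infty(\R^K).
\]
Let $\cR$ be an event. On an extension of the probability space there are $\Xi\sim N(0,\Gamma)$ and an event $\cR'$ such that, for all $k$ and $q\ge1$,
\[
1-\P(\cR')\le\E[\|\xi\|\IF_{\cR^c}],\qquad\|(V-\Xi)_k\IF_{\cR'}\|_q\le1+\|\xi_k\IF_\cR\|_q .
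\]
\end{lemma}

\begin{proof}
Let $V_s=sV+\sqrt{1-s^2}\,\Xi_0$, where $\Xi_0\sim N(0,\Gamma)$ is independent of $(V,\xi,\cR)$. For $0<s<1$, Gaussian integration by parts gives
\[
\frac{d}{ds}\E\varphi(V_s)=\E[V^\top\nabla\varphi(V_s)]-s\,\E\operatorname{tr}\{\Gamma\nabla^2\varphi(V_s)\}=-\E[\xi^\top\nabla\varphi(V_s)].
\]
The second equality is the hypothesis, applied to the partial derivatives of $\varphi$ with $\Xi_0$ held fixed. So the laws of $V_s$ solve the continuity equation with velocity $b_s+b_s'$, where
\[
b_s(z)=-\E[\xi\IF_\cR\,|\,V_s=z],\qquad b_s'(z)=-\E[\xi\IF_{\cR^c}\,|\,V_s=z].
\]
The superposition principle (Ambrosio, Gigli and Savar\'e, 2008, Theorem 8.2.1) states that a weakly continuous solution, whose velocity is square integrable in space and time with respect to that solution, is the family of marginals of a random integral curve. Hence there is a random path $\gamma$ with $\gamma_s\sim V_s$ for all $s$ and
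\[
\gamma_1-\gamma_0=\int_0^1b_s(\gamma_s)\,ds+\int_0^1b_s'(\gamma_s)\,ds.
\]
Realize it so that $\gamma_1=V$, and put $\Xi=\gamma_0$. Let $\cR'$ be the event that the second integral has maximum norm at most one. The two bounds follow from the inequalities of Markov, Minkowski and Jensen.
\end{proof}

Next, let $Z_i$, $i\in I$, be independent variables in $[-\infty,\infty]$ without finite atoms. Consider the function $b\mapsto\sum_{i\in I}|Z_i-p_i^\top b|$, where a term with $Z_i=\pm\infty$ is read as $\mp p_i^\top b$. Its lexicographically smallest minimizer, if there is one, is called the \emph{median fit} and denoted by $y$. Put $r_i=p_i^\top y$ and $B=\{i\in I:Z_i=r_i\}$. The next lemma rests on the exact fit property of Koenker and Bassett (1978).

\begin{lemma}\label{lem:markov}
The following hold almost surely on the event that $y$ exists.
\begin{itemize}
\item[(a)] Each cell contains at most $C_0$ indices of $B$, and $\sum_{i\in I}p_i\{\IF(Z_i<r_i)-\frac12\}=O(1)$.
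\item[(b)] Given $y$, $B$ and the signs of $Z_i-r_i$, the variables $Z_i$, $i\notin B$, are independent. Each has its original law, conditioned on the observed side of $r_i$. If the $Z_i$ are functions of independent variables $V_i$, the same is true of the $V_i$.
\end{itemize}
\end{lemma}

\begin{proof}
There are no finite atoms, so the vectors $p_i$, $i\in B$, are almost surely linearly independent. This bounds their number in a cell. The rest of (a) is the subgradient condition.

Let $s_i$ be the sign of $Z_i-r_i$. For small $z$, moving from $y$ to $y+z$ changes the objective by
\[
D(z)=\sum_{i\in B}|p_i^\top z|-\sum_{i\notin B}s_ip_i^\top z .
\]
By convexity, $y$ is the median fit if and only if $D\ge0$ and $D(z)>0$ for every lexicographically negative $z$. This condition depends only on $(B,s)$. It forces the $p_i$, $i\in B$, to span $\R^K$, so $y$ and $Z_B=(Z_i)_{i\in B}$ determine each other through a linear map $y=y_B(Z_B)$. For a pair $(B,s)$ satisfying the condition, the event that this pair occurs is
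\[
\{Z_B\text{ is finite}\}\cap\bigcap_{i\notin B}\big\{s_i\big(Z_i-p_i^\top y_B(Z_B)\big)>0\big\}.
\]
Given $Z_B$, this is a product event, which proves (b).
\end{proof}

\subsection{One median split}

Fix an interval in $[0,1]$ of length $\Delta$ and midpoint $\tau$. Put
\[
M=N\Delta,\qquad\pi_i=\frac{f_i(\tau)}{2C_0}\in\Big[\frac1{2C_0^2},\frac12\Big],\qquad R=\frac{\Delta J(\tau)}{2C_0}.
\]
Let $I\subset\{1,\dots,n\}$ and $\mu_1,\dots,\mu_n\in\R$ satisfy, for all cells $\cl$ and all $b$,
\begin{equation}\label{eq:hyp}
\#(I\cap\cl)\le2C_0M,\qquad\sum_{i\in I\cap\cl}(p_i^\top b)^2\ge\frac{M|b_\cl|^2}{2C_0},\qquad\max_i|\mu_i|\le c_*.
\end{equation}
The constant $c_*\le1/8$ is chosen below. Define
\[
G_i(r)=\tfrac12+\mu_i+\pi_i\{\Lambda(r)-\tfrac12\},\qquad r\in\R .
\]
Let $Z_i$, $i\in I$, be independent with $\P(Z_i\le r)=G_i(r)$ for real $r$. Thus $Z_i$ is logistic with probability $\pi_i$ and infinite otherwise. Let $y$ be their median fit. Finally, put $\bar H=\sum_{i\in I}\pi_ip_ip_i^\top$, $\Sigma_I=\sum_{i\in I}p_ip_i^\top$ and
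\[
\kappa=1+\sqrt M\max_i|\mu_i|,\qquad
\kappa_k=\kappa+\frac1{\sqrt M}\sum_l\big\{|(\bar H-R)_{kl}|+|(\Sigma_I-\Delta\Sigma)_{kl}|\big\}.
\]

\begin{proposition}\label{prop:step}
If $M\ge CL$, then $y$ can be coupled with $\Xi\sim N(0,\Delta\Sigma)$ and $\chi\in\{0,1\}$ as follows. We have $\P(\chi=0)\le n^{-A-3}$, and $y$ exists when $\chi=1$. Moreover, the vector
\[
e=\tfrac12Ry-\Xi+2\sum_{i\in I}\mu_ip_i
\]
satisfies, for all $k$ and $q\ge1$,
\begin{equation}\label{eq:step}
\|\chi My_k^2\|_q\le C(\kappa^2+q),\qquad\|\chi e_k\|_q\le C(\kappa_k^2+q).
\end{equation}
\end{proposition}

\begin{proof}
Call a quantity \emph{negligible} if it is at most $n^Ce^{-cM}$. A bounded number of such terms add up to less than $n^{-A-3}$ once $M/L$ is large enough. We shall use repeatedly that $p_{ik}$, the $k$th coordinate of $p_i$, is nonzero for at most $CM$ indices $i\in I$.

\emph{Step 1: the infinite responses.}
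Let $\zeta_i=\pm1$ if $Z_i=\pm\infty$, and $\zeta_i=0$ otherwise. Then $\E\zeta_i=-2\mu_i$ and $\E\zeta_i^2=1-\pi_i$. Put
\[
I_0=\{i\in I:\zeta_i=0\},\qquad H=\sum_{i\in I_0}p_ip_i^\top,\qquad u=\tfrac12\sum_{i\in I}\zeta_ip_i .
\]
Since $\E H=\bar H$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\|(H-\bar H)_{kl}\|_q\le C\sqrt{Mq},\qquad\|u_k\|_q\le C\sqrt M(\kappa+\sqrt q).
\end{equation}
Call $\zeta$ \emph{regular} if $\|u\|\le c_1M$ and $\sum_{i\in I_0\cap\cl}(p_i^\top b)^2\ge M|b_\cl|^2/(8C_0^3)$ for all $\cl$ and $b$. Here $c_1$ is a small constant. We choose $c_*$ so that $\|\E u\|\le c_1M/2$. By Hoeffding's inequality, the probability that $\zeta$ is not regular is negligible.

Condition on a regular $\zeta$. The $Z_i$, $i\in I_0$, are then independent and logistic, and $y$ minimizes
\[
\tfrac12\sum_{i\in I_0}|Z_i-p_i^\top b|-u^\top b.
\]
Regularity implies $\sum_{i\in I_0}|p_i^\top b|\ge cM\sum_k|b_k|$. For small $c_1$ the objective is therefore coercive, and $y$ exists. Comparison with $b=0$ gives $\|y\|\le C\sum_{i\in I_0}|Z_i|$, so $\E[\|y\|^2|\zeta]\le Cn^2$.

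\emph{Step 2: the logistic identity.}
We continue to condition on a regular $\zeta$. Replacing each $Z_i$ by $Z_i+p_i^\top b$ replaces $y$ by $y+b$. Hence, for a bounded smooth $\varphi$ with bounded gradient,
\[
\E\varphi(y+b)=\E\Big[\varphi(y)\prod_{i\in I_0}\frac{\Lambda'(Z_i-p_i^\top b)}{\Lambda'(Z_i)}\Big].
\]
Differentiate at $b=0$ and use $-\Lambda''/\Lambda'=2\Lambda-1$. This gives
\[
\E\nabla\varphi(y)=\E[\Theta\,\varphi(y)],
\]
where $\Theta$ is the conditional expectation of $\sum_{i\in I_0}p_i\{2\Lambda(Z_i)-1\}$ given $y$, $B$ and the signs.

By Lemma \ref{lem:markov}(b), for $i\in I_0\setminus B$ the variable $\Lambda(Z_i)$ is conditionally uniform on $(0,\Lambda(r_i))$ or on $(\Lambda(r_i),1)$. The conditional mean of $2\Lambda(Z_i)-1$ is therefore $\Lambda(r_i)-\IF(Z_i<r_i)$. By Lemma \ref{lem:markov}(a), the indices in $B$ contribute $O(1)$, and $\sum_{i\in I_0}p_i\{\IF(Z_i<r_i)-\frac12\}=u+O(1)$. Consequently
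\begin{equation}\label{eq:theta}
\Theta=\Psi(y)-u+O(1),\qquad\Psi(b)=\sum_{i\in I_0}p_i\{\Lambda(p_i^\top b)-\tfrac12\}.
\end{equation}

\emph{Step 3: the size of $y$.}
Apply the $k$th coordinate of the identity to $\varphi=\exp\{\lambda(\Psi_k-u_k)\}$. Since $0\le\partial_k\Psi_k\le CM$, the function $\phi(\lambda)=\E\varphi(y)$ satisfies $|\phi'(\lambda)|\le C(1+M|\lambda|)\phi(\lambda)$. Thus $\phi(\lambda)\le\exp(C|\lambda|+CM\lambda^2)$. Given a regular $\zeta$, we obtain
\begin{equation}\label{eq:subg}
\|\Psi_k(y)-u_k\|_q+\|\Theta_k\|_q\le C\sqrt{Mq}.
\end{equation}
Let $\cR$ be the event that $\zeta$ is regular and $\|\Psi(y)-u\|\le c_1M$. Its complement has negligible probability.

We have $\Psi(b)=H_bb$, where
\[
H_b=\sum_{i\in I_0}\frac{\Lambda(p_i^\top b)-1/2}{p_i^\top b}\,p_ip_i^\top
\]
and the ratio is read as $1/4$ at zero. For $\|b\|\le1$, the matrix $H_b$ satisfies \eqref{eq:decay}, with constants that do not depend on $c_1$. On $\cR$ we have $\|\Psi(y)\|\le2c_1M$. So, for small $c_1$, the continuous map $b\mapsto H_b^{-1}\Psi(y)$ sends the cube $\{\|b\|\le1\}$ into itself. By Brouwer's theorem it has a fixed point $b$, and $\Psi(b)=\Psi(y)$. Now $\Psi$ is the gradient of a strictly convex function, so $b=y$.

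Therefore $y=H_y^{-1}\Psi(y)$ with $\|y\|\le1$ on $\cR$. From \eqref{eq:decay}, \eqref{eq:hoeff} and \eqref{eq:subg} we get the unconditional bound
\begin{equation}\label{eq:ysize}
\|y_k\IF_\cR\|_q\le C(\kappa+\sqrt q)/\sqrt M .
\end{equation}

\emph{Step 4: coupling the logistic part.}
Let $V=Hy/4-u$. Given a regular $\zeta$, Step 2 yields $\frac14H\,\E\nabla\varphi(V)=\E[\Theta\,\varphi(V)]$. Multiplication by $\bar HH^{-1}$ gives the hypothesis of Lemma \ref{lem:coupling}, with $\Gamma=\bar H/4$ and
\[
\xi=(\Theta-V)+(\bar H-H)H^{-1}\Theta .
\]
By \eqref{eq:theta} and $|\Lambda(r)-\frac12-\frac r4|\le r^2$, we have $|(\Theta-V)_k|\le C+CM\sum_ly_l^2$. The sum runs over the $O(1)$ indices $l$ that share a cell with $k$. By \eqref{eq:decay} and \eqref{eq:subg}, $\|(H^{-1}\Theta)_l\IF_\cR\|_q\le C\sqrt{q/M}$. Together with \eqref{eq:hoeff}, \eqref{eq:ysize} and the Cauchy--Schwarz inequality, these bounds give
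\[
\|\xi_k\IF_\cR\|_q\le C(\kappa^2+q).
\]
Also $\E[\|\xi\|^2|\zeta]\le n^C$ for regular $\zeta$. Hence the expectation of $\|\xi\|$ over $\cR^c\cap\{\zeta\text{ regular}\}$ is negligible.

Apply Lemma \ref{lem:coupling} for each regular $\zeta$, and use an independent Gaussian vector for the other values of $\zeta$. We obtain $\Xi_1\sim N(0,\bar H)$, independent of $\zeta$, and an event $\cR_1\subset\cR$ with negligible complement, such that
\[
\|(2V-\Xi_1)_k\IF_{\cR_1}\|_q\le C(\kappa^2+q).
\]
Put $\eta_i=\zeta_i+2\mu_i$ and $S=\sum_{i\in I}\eta_ip_i+\Xi_1$. Then
\[
\tfrac12Ry-S+2\sum_{i\in I}\mu_ip_i=(2V-\Xi_1)+\tfrac12(R-H)y .
\]
By \eqref{eq:hoeff}, \eqref{eq:ysize} and the definition of $\kappa_k$, the $k$th coordinate of the right side, restricted to $\cR_1$, has $L^q$ norm at most $C(\kappa_k^2+q)$.

\emph{Step 5: coupling $S$.}
We combine resampling with Gaussian smoothing, in the spirit of Bonis (2020). Let $\sigma_i^2=\E\eta_i^2$ and $\gamma_i=p_i^\top\bar H^{-1}\Xi_1$. The variable $\gamma_i$ is centred normal with variance $\nu_i\le C/M$. Let $\eta_i'$ be an independent copy of $\eta_i$, and put $t_i=\eta_i'-\eta_i$. The vector $S+t_ip_i$ is independent of $\eta_i$. A Gaussian change of measure therefore gives
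\[
0=\E[\eta_i\varphi(S+t_ip_i)]=\E\big[\eta_i\varphi(S)\,e^{t_i\gamma_i-t_i^2\nu_i/2}\big].
\]
Write the exponential as $1+t_i\gamma_i+\varrho_i$. Since $\eta_i'$ is centred,
\[
\E[\eta_i\varphi(S)]=\E[(\eta_i^2\gamma_i-\eta_i\varrho_i)\varphi(S)].
\]
Moreover, $\E[\gamma_i\varphi(S)]=p_i^\top\E\nabla\varphi(S)$ and $\E[\Xi_1\varphi(S)]=\bar H\,\E\nabla\varphi(S)$. Summing these identities, we find
\[
\Gamma_0\,\E\nabla\varphi(S)=\E[(S-\xi')\varphi(S)],
\]
where
\[
\Gamma_0=\sum_{i\in I}(1-4\mu_i^2)p_ip_i^\top,\qquad
\xi'=\sum_{i\in I}p_i\{(\eta_i^2-\sigma_i^2)\gamma_i-\eta_i\varrho_i\}.
\]
Multiplication by $\Delta\Sigma\,\Gamma_0^{-1}$ gives the hypothesis of Lemma \ref{lem:coupling} for $S$, with $\Gamma=\Delta\Sigma$ and
\[
\xi''=-\xi'+(\Delta\Sigma-\Gamma_0)\Gamma_0^{-1}(S-\xi').
\]

The event $\cR_2=\{\max_i|\gamma_i|\le1\}$ has negligible complement. On it, $|\varrho_i|\le C(\gamma_i^2+1/M)$ and $\|\xi'\|\le CM$. Hoeffding's inequality, applied conditionally on $\Xi_1$, then shows that $\|\xi_k'\IF_{\cR_2}\|_q\le C\min(q,M)$. Since $\|S_k\|_q\le C\sqrt{Mq}$, \eqref{eq:decay} bounds the $L^q$ norm of each coordinate of $\Gamma_0^{-1}(S-\xi')\IF_{\cR_2}$ by $C\sqrt{q/M}$. The absolute sum of the $k$th row of $\Delta\Sigma-\Gamma_0$ is at most $C\sqrt M\kappa_k$. Hence
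\[
\|\xi_k''\IF_{\cR_2}\|_q\le C(\kappa_k^2+q),\qquad\E\|\xi''\|^2\le n^C.
\]
Lemma \ref{lem:coupling} provides $\Xi\sim N(0,\Delta\Sigma)$ and an event $\cR_2'$ with negligible complement, such that $\|(S-\Xi)_k\IF_{\cR_2'}\|_q\le C(\kappa_k^2+q)$. Take for $\chi$ the indicator of $\cR_1\cap\cR_2'$. Then \eqref{eq:step} follows from \eqref{eq:ysize} and Step 4.
\end{proof}

\subsection{The dyadic construction}

For a standard Brownian bridge $\BB$, write
\[
W(\tau)=\Sigma^{1/2}\BB(\tau),\qquad v(\tau)=J(\tau)^{-1}W(\tau),\qquad g_i(\tau)=\tau+f_i(\tau)p_i^\top v(\tau).
\]
Each coordinate of $W$ is a Brownian bridge multiplied by a factor at most $C\sqrt N$. The Brownian modulus of continuity and \eqref{eq:decay} show that, with probability at least $1-n^{-A-2}$, for all $\tau,\tau'\in[0,1]$,
\begin{equation}\label{eq:gauss}
\|v(\tau)\|\le C\sqrt{L/N},\qquad\|v(\tau)-v(\tau')\|\le C\sqrt{(|\tau-\tau'|+1/n)L/N}.
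\end{equation}

\begin{proposition}\label{prop:dyadic}
If $N\ge CL$, then $\BB$ can be constructed so that the following holds with probability at least $1-n^{-A}/2$. The bounds \eqref{eq:gauss} are valid, and for every $\tau\in[0,1]$ there is $t\in\R^n$ with
\[
\max_i|t_i-g_i(\tau)|\le CL/N,\qquad\sum_{i=1}^np_i\{\IF(U_i\le t_i)-\tau\}=O(L).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: construction.}
Let $C_*$ be a large constant, and let $m$ be the number of integers $j\ge0$ with $N2^{-j}\ge C_*L$. Then $1\le m\le2L$. The \emph{nodes} of level $j<m$ are the dyadic intervals of length $2^{-j}$. The \emph{grid} consists of the multiples of $2^{-m}$ in $[0,1]$.

We define $W$ and thresholds $t_i$ on the grid, level by level. We start from $W(0)=W(1)=0$, $t_i(0)=0$ and $t_i(1)=1$. For a node $[\tau_-,\tau_+]$ of length $\Delta$ and midpoint $\tau$, put
\begin{gather*}
D_i=t_i(\tau_+)-t_i(\tau_-),\qquad I=\{i:t_i(\tau_-)<U_i<t_i(\tau_+)\},\\
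v_0=\tfrac12J(\tau)^{-1}\{W(\tau_-)+W(\tau_+)\},\qquad
\theta_i=\tau+f_i(\tau)p_i^\top v_0-\tfrac12\{g_i(\tau_-)+g_i(\tau_+)\}.
\end{gather*}
The choice of $v_0$ makes $\sum_{i=1}^n\theta_ip_i=0$. Let $\mu_i$ be $\theta_i/\Delta$ rounded to a multiple of $1/n$. Only finitely many instances of Proposition \ref{prop:step} can then occur, and we fix a coupling for each.

Level $j$ is \emph{executed} if two conditions hold. All earlier levels were executed, with $\chi=1$ at every node. Every node of level $j$ satisfies \eqref{eq:hyp} and $\max_iD_i\le2\Delta$.

At an executed node, let $V_i=\{U_i-t_i(\tau_-)\}/D_i$ and $Z_i=G_i^{-1}(V_i)$ for $i\in I$. Here $Z_i=-\infty$ or $+\infty$ when $V_i$ is below or above the range of $G_i$. Compute the median fit $y$, treating its nonexistence as one further value. Using fresh randomness, draw $(\Xi,\chi)$ from its conditional law given $y$ in Proposition \ref{prop:step}. Set
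\[
W(\tau)=\tfrac12\{W(\tau_-)+W(\tau_+)+\Xi\}.
\]
If $y$ exists, also set
\[
t_i(\tau)=t_i(\tau_-)+D_iG_i(p_i^\top y),\qquad i=1,\dots,n.
\]
This threshold lies strictly between $t_i(\tau_-)$ and $t_i(\tau_+)$. At a node that is not executed, define $W(\tau)$ by the same formula with a fresh $\Xi\sim N(0,\Delta\Sigma)$.

Let $\cF_j$ be generated by the fits, the sets $B$, the residual signs and the pairs $(\Xi,\chi)$ of the levels below $j$. The sets $I$ of one level are disjoint. Induction with Lemma \ref{lem:markov}(b) shows that, if level $j$ is executed, all its $V_i$ are independent and uniform on $(0,1)$ given $\cF_j$. This uses that $(\Xi,\chi)$ depends on the data of its node only through $y$.

Thus Proposition \ref{prop:step} applies conditionally on $\cF_j$. Whether or not the level is executed, its vectors $\Xi$ are conditionally independent with law $N(0,\Delta\Sigma)$. This is L\'evy's midpoint construction. After filling the gaps of the grid with independent bridges, $\BB=\Sigma^{-1/2}W$ is a standard Brownian bridge.

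\emph{Step 2: sums along a branch.}
A \emph{branch} is a nested sequence of nodes, one from each level. Let $\mathcal W$ consist of the sequences, indexed by $i$,
\[
1,\qquad p_{ik}p_{il},\qquad f_i(\sigma)p_{ik}p_{il},\qquad\frac{f_i(\sigma)-f_i(\sigma')}{\sigma-\sigma'}\,p_{ik}p_{il},
\]
where $\sigma\ne\sigma'$ are grid points. There are at most $n^C$ of them, and they are bounded by $C$. For an executed node, a cell $\cl$ and $w\in\mathcal W$, define
\[
\Upsilon=M^{-1/2}\Big|\sum_{i\in I\cap\cl}w_i\{\IF(Z_i<r_i)-G_i(r_i)\}\Big|,\qquad r_i=p_i^\top y.
\]
This is at most the supremum of the same expression over all values of $y_\cl$. The indicators in that supremum are those of half-spaces in dimension at most $C_0+1$. By symmetrization and the entropy bound for VC classes (van der Vaart and Wellner, 1996, Chapters 2.2, 2.3 and 2.6), the supremum has conditional mean at most $C$. The bounded differences inequality then gives $\|\chi\Upsilon^2\|_q\le Cq$, conditionally on $\cF_j$.

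Suppose that $\vartheta_j\ge0$ is $\cF_{j+1}$-measurable and has conditional $L^q$ norms at most $C(b_j+q)$, where $b_j\ge0$ is $\cF_j$-measurable. Markov's inequality gives $\P\{\vartheta_j>C'(b_j+q)\,|\,\cF_j\}\le e^{-q}$ for all $q\ge1$. So $\exp\{(\vartheta_j/C'-b_j)/2\}$ has a bounded conditional mean. Since $m\le2L$, Chernoff's bound yields $\sum_j\vartheta_j\le C''(L+\sum_jb_j)$, except on an event whose probability is any prescribed negative power of $n$.

We apply this to $\chi\Upsilon^2$ and to the variables in \eqref{eq:step}, and take a union bound. With probability at least $1-n^{-A}/2$, the bounds \eqref{eq:gauss} hold, $\chi=1$ at every executed node, and
\begin{equation}\label{eq:branch}
\sum(M|y_\cl|^2+\Upsilon^2)\le C\Big(L+\sum\kappa^2\Big),\qquad\sum|e_k|\le C\Big(L+\sum\kappa_k^2\Big)
\end{equation}
for every branch and all $\cl$, $w$ and $k$. The sums run over the executed nodes of the branch. We work on this event from now on. The constants in \eqref{eq:branch} and in Step 3 do not grow when $C_*$ is increased.

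\emph{Step 3: every level is executed.}
With $\bar v=\frac12\{v(\tau_-)+v(\tau_+)\}$, we have
\begin{align*}
\theta_i&=f_i(\tau)p_i^\top(v_0-\bar v)-\tfrac12\sum_\pm\{f_i(\tau_\pm)-f_i(\tau)\}p_i^\top v(\tau_\pm),\\
v_0-\bar v&=\tfrac12J(\tau)^{-1}\sum_\pm\{J(\tau_\pm)-J(\tau)\}v(\tau_\pm)=O(\Delta\sqrt{L/N}).
\end{align*}
Thus $|\mu_i|\le C\sqrt{L/N}$, which is at most $c_*$ for large $C_*$. Also $\kappa\le C(1+\sqrt{L\Delta})$, so $\sum\kappa^2\le CL$ along a branch.

Fix a branch, a cell $\cl$, a sequence $w\in\mathcal W$ and an index $i_0\in\cl$. At the node of level $j$, put
\[
\mathcal A_j(w)=M^{-1/2}\Big|\sum_{i\in I\cap\cl}w_i-\Delta\sum_{i\in\cl}w_i\Big|,\qquad\mathcal A_j'=\sqrt M\,\Big|\frac{D_{i_0}}\Delta-1\Big|.
\]
Both vanish at $j=0$. The two children of a node receive the indices with $Z_i<r_i$ and those with $Z_i>r_i$. Their values of $D_i$ are $D_iG_i(r_i)$ and $D_i\{1-G_i(r_i)\}$. For $i\in\cl$ we have
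\begin{equation}\label{eq:Ghalf}
\sqrt M\,|G_i(r_i)-\tfrac12|\le\kappa+C\sqrt M|y_\cl| .
\end{equation}
Use $\#(I\cap\cl)\le2C_0M$, $D_i\le2\Delta$ and $\#(B\cap\cl)\le C_0$. It follows that, if level $j$ is executed,
\[
\mathcal A_{j+1}(w)\le\mathcal A_j(w)/\sqrt2+C(\kappa+\sqrt M|y_\cl|+\Upsilon),
\]
and the same recursion holds for $\mathcal A_j'$. By \eqref{eq:branch},
\begin{equation}\label{eq:disc}
\sum_j\mathcal A_j(w)^2+\sum_j\mathcal A_j'^{\,2}\le CL .
\end{equation}
These sums include the first level that is not executed, if there is one. In particular, every term is at most $CL$. Since $M\ge C_*L$, this bound and (A2) imply \eqref{eq:hyp} and $D_i\le2\Delta$ at that level, once $C_*$ is large. So all levels are executed.

We record two consequences of \eqref{eq:disc}. First, let $\tau^*$ be the midpoint of the last node of the branch. The sequence $f_i(\tau)p_{ik}p_{il}$ is the sum of $f_i(\tau^*)p_{ik}p_{il}$ and $O(\Delta)$ times a member of $\mathcal W$. The former is the same at all nodes of the branch, and the latter contributes $O(\Delta\sqrt L)$ to $\mathcal A_j$. Hence $\sum\kappa_k^2\le CL$, and \eqref{eq:branch} gives
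\begin{equation}\label{eq:esum}
\sum|e_k|\le CL .
\end{equation}
Second, on each cell the sequence $p_{ik}\theta_i/\Delta$ is a combination of $O(1)$ members of $\mathcal W$, with coefficients $O(\sqrt{L/N})$. Since $\sum_{i=1}^n\theta_ip_i=0$, and rounding contributes $O(M/n)$, we obtain
\begin{equation}\label{eq:musum}
\sum_{i\in I}\mu_ip_i=O\big(\sqrt{ML}\sqrt{L/N}+1\big)=O(L\sqrt\Delta+1).
\end{equation}

\emph{Step 4: comparison of $t_i$ and $g_i$.}
Let $\delta_i$ be the value of $t_i-g_i$ at the midpoint of a node, minus the average of its values at the two endpoints. By construction,
\begin{align*}
t_i(\tau)&=\tfrac12\{t_i(\tau_-)+t_i(\tau_+)\}+D_i\{G_i(r_i)-\tfrac12\},\\
g_i(\tau)&=\tfrac12\{g_i(\tau_-)+g_i(\tau_+)\}+\theta_i+\tfrac12f_i(\tau)p_i^\top J(\tau)^{-1}\Xi .
\end{align*}
Moreover, $\Delta\pi_ir_i=f_i(\tau)p_i^\top J(\tau)^{-1}Ry$. Therefore
\begin{align*}
\delta_i={}&(D_i-\Delta)\{G_i(r_i)-\tfrac12\}+(\Delta\mu_i-\theta_i)+\Delta\pi_i\{\Lambda(r_i)-\tfrac12-\tfrac{r_i}4\}\\
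&+\tfrac12f_i(\tau)p_i^\top J(\tau)^{-1}\Big(e-2\sum_{l\in I}\mu_lp_l\Big).
\end{align*}
Multiply each of the four terms by $N$ and sum its absolute values along a branch. The first sum is $O(L)$ by \eqref{eq:Ghalf}, \eqref{eq:disc}, \eqref{eq:branch} and the Cauchy--Schwarz inequality. The second is at most $m$. The third is $O(L)$ by \eqref{eq:branch}. The fourth is $O(L)$ by \eqref{eq:decay}, \eqref{eq:esum} and \eqref{eq:musum}.

The function $t_i-g_i$ vanishes at $0$ and $1$. Its value at a grid point is a combination, with coefficients in $[0,1]$, of the $\delta_i$ along one branch. Thus $|t_i-g_i|\le CL/N$ on the grid.

Finally, let $\mathcal S(\tau)=\sum_{i=1}^np_i\{\IF(U_i\le t_i(\tau))-\tau\}$, so that $\mathcal S(0)=\mathcal S(1)=0$. At each node,
\[
\mathcal S(\tau)-\tfrac12\{\mathcal S(\tau_-)+\mathcal S(\tau_+)\}=\sum_{i\in I}p_i\{\IF(Z_i\le r_i)-\tfrac12\}-\tfrac12\sum_{i=1}^np_i\IF\{U_i=t_i(\tau_+)\}.
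\]
The indices in the last sum form the set $B$ of the node with midpoint $\tau_+$, and there are none if $\tau_+=1$. By Lemma \ref{lem:markov}(a), the right side is $O(1)$. Hence $\mathcal S=O(L)$ on the grid.

For an arbitrary $\tau$, take $t_i=t_i(\tau')$ at the nearest grid point $\tau'$. Then $|\tau-\tau'|\le C_*L/N$, and \eqref{eq:gauss} gives $|g_i(\tau)-g_i(\tau')|\le CL/N$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: a uniform event.}
Call $\ell\in\R^n$ a \emph{surface} if $\ell_i=\sigma+f_i(\sigma)p_i^\top b$ for some $\sigma\in[0,1]$ and $\|b\|\le1$. With probability at least $1-n^{-A}/2$, the following two bounds hold for all cells $\cl$, surfaces $\ell,\ell'$, indices $k$ and $\epsilon>0$:
\begin{gather}
\#\{i\in\cl:|U_i-\ell_i|\le\epsilon\}\le C(N\epsilon+L),\label{eq:count}\\
\Big|\sum_{i\in\cl}p_{ik}\{\IF(U_i\le\ell_i)-\IF(U_i\le\ell_i')-(\ell_i-\ell_i')\}\Big|\le C\Big(\sqrt{NL\max_{i\in\cl}|\ell_i-\ell_i'|}+L\Big).\label{eq:dev}
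\end{gather}
In \eqref{eq:dev} we require $\ell_i,\ell_i'\in[0,1]$ for $i\in\cl$.

To see this, note that on one cell a surface is a Lipschitz function of at most $C_0+1$ bounded parameters. Hence $n^C$ surfaces approximate all the others within $1/n$. For these surfaces, and for $\epsilon$ a multiple of $1/n$, both bounds follow from Bernstein's inequality, with the $\ell_i$ truncated to $[0,1]$ in \eqref{eq:dev}. Monotonicity in $\epsilon$ extends \eqref{eq:count} to all surfaces. Then \eqref{eq:count} with $\epsilon=1/n$ extends \eqref{eq:dev}.

We work on this event, intersected with that of Proposition \ref{prop:dyadic}. The rest of the argument is deterministic.

\emph{Step 2: bounds on one cell.}
Put $\epsilon_n=L/N+a_n$, which we may assume to be small. Fix $\tau\in T$ and a minimizer $\hat\beta$. Let $\tilde b=\beta(\tau)+v(\tau)$ and $z=\hat\beta-\tilde b$. Let $r_0>0$ be a small constant. For $i\in\cl$ and any $b$ with $|b_\cl|\le r_0$, assumptions (A3), (A4) and the bound \eqref{eq:gauss} give
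\begin{equation}\label{eq:lin}
F\{p_i^\top(\tilde b+b)|X_i\}=g_i(\tau)+f_i(\tau)p_i^\top b+O(\epsilon_n+|b_\cl|^2).
\end{equation}
Write $\tilde\iota_i=\IF(Y_i\le p_i^\top\tilde b)$. Proposition \ref{prop:dyadic}, \eqref{eq:lin} and \eqref{eq:count} show that $\sum_ip_i(\tilde\iota_i-\tau)=O(N\epsilon_n)$. By optimality of $\hat\beta$, there are numbers $\hat\iota_i$ between $\IF(Y_i<p_i^\top\hat\beta)$ and $\IF(Y_i\le p_i^\top\hat\beta)$ with $\sum_ip_i(\hat\iota_i-\tau)=0$. So $\iota_i=\hat\iota_i-\tilde\iota_i$ satisfies
\begin{equation}\label{eq:score}
\sum_{i=1}^n\iota_ip_i=O(N\epsilon_n).
\end{equation}
With $r_\cl=\min(|z_\cl|,r_0)$, we claim that every cell satisfies
\begin{equation}\label{eq:cell}
\sum_{i\in\cl}\iota_ip_i^\top z\ge N|z_\cl|(c\,r_\cl-C\epsilon_n),\qquad\sum_{i\in\cl}|\iota_i|\le CN(r_\cl+\epsilon_n).
\end{equation}

Suppose first that $|z_\cl|\le r_0$. By \eqref{eq:lin}, $\iota_i\ne0$ requires $|U_i-g_i(\tau)|\le C(|z_\cl|+\epsilon_n)$, so the second bound follows from \eqref{eq:count}. For the first bound, use \eqref{eq:lin} and \eqref{eq:count} to replace $\iota_i$ by
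\[
\IF\{U_i\le g_i(\tau)+f_i(\tau)p_i^\top z\}-\IF\{U_i\le g_i(\tau)\}.
\]
Then \eqref{eq:dev} gives
\[
\sum_{i\in\cl}\iota_ip_i^\top z\ge\sum_{i\in\cl}f_i(\tau)(p_i^\top z)^2-C|z_\cl|\big(\sqrt{NL|z_\cl|}+N\epsilon_n+N|z_\cl|^2\big).
\]
The first term on the right is at least $N|z_\cl|^2/C_0^2$. For small $r_0$, the arithmetic--geometric mean inequality yields the claim.

Now suppose that $|z_\cl|>r_0$. The second bound is trivial. Put $z'=r_0z/|z_\cl|$ and $\iota_i'=\IF\{Y_i\le p_i^\top(\tilde b+z')\}-\tilde\iota_i$. By monotonicity, $\iota_ip_i^\top z\ge\iota_i'p_i^\top z$. The first bound therefore follows from the preceding argument, applied to $z'$.

\emph{Step 3: from cells to the maximum norm.}
We use exponential weights as in Combes and Thomas (1973). Let $x_\cl$ be the centre of $\cl$, and fix a cell $\cl_0$. For $0<\lambda\le1$, put
\[
\omega_k=e^{-\lambda|x_k-x_{\cl_0}|/h},\qquad\omega_\cl=e^{-\lambda|x_\cl-x_{\cl_0}|/h}.
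\]
If $k$ is active on $\cl$, then $|\omega_k-\omega_\cl|\le C\lambda\omega_\cl$. Take the inner product of \eqref{eq:score} with the vector $(\omega_kz_k)_k$ and apply \eqref{eq:cell}:
\begin{align*}
CN\epsilon_n\sum_\cl\omega_\cl|z_\cl|&\ge\sum_\cl\omega_\cl\Big(\sum_{i\in\cl}\iota_ip_i^\top z-C\lambda|z_\cl|\sum_{i\in\cl}|\iota_i|\Big)\\
&\ge N\sum_\cl\omega_\cl|z_\cl|\{(c-C\lambda)r_\cl-C\epsilon_n\}.
\end{align*}
For a small constant $\lambda$, it follows that $\sum_\cl\omega_\cl|z_\cl|(r_\cl-C_1\epsilon_n)\le0$ with some constant $C_1$.

We may assume that $2C_1\epsilon_n\le r_0$. A term of the last sum is then negative only if $|z_\cl|<C_1\epsilon_n$, and in that case it is at least $-\omega_\cl C_1^2\epsilon_n^2$. Since $\sum_\cl\omega_\cl\le C$, we obtain
\[
|z_{\cl_0}|(r_{\cl_0}-C_1\epsilon_n)\le C\epsilon_n^2 .
\]
Hence $|z_{\cl_0}|\le C\epsilon_n$. The cell $\cl_0$ was arbitrary, which proves \eqref{eq:main}. The second statement follows from (A1) and (A4).\hfill$\Box$

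\subsection{Proof of Proposition \ref{prop:lower}}

On each cell, $\hat Q(\cdot|x)$ is the sample quantile function of $N$ uniform variables. Its jump at $j/N$ is distributed as $E_j/(E_0+\dots+E_N)$, jointly over $j$ and the cells, with independent standard exponential variables. Across all cells, at least $cn$ jump points lie in the interior of $T$. With probability tending to one, one of the corresponding $E_j$ exceeds $3L/4$. Since $N/L\to\infty$, all denominators are also below $3N/2$ with probability tending to one. Some jump then exceeds $L/(2N)$, and a continuous function misses one of the two sides of this jump by at least half its size.\hfill$\Box$

\subsection{Proofs of Theorem \ref{thm:cc} and Corollary \ref{cor:cc}}

On the event used in the proof of Theorem \ref{thm:main}, assumption (A3) and \eqref{eq:gauss} give, uniformly on $\cX\times T$,
\[
F\{\hat Q(\tau|x)|x\}=\tau+f(\tau,x)p(x)^\top v(\tau)+O(\epsilon_n).
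\]
Since $\mathbb Z(x,\tau)=p(x)^\top\Sigma^{-1}J(\tau)v(\tau)$, we have
\[
f(\tau,x)p(x)^\top v(\tau)-\mathbb Z(x,\tau)=\sum_{i=1}^n\{p(x)^\top\Sigma^{-1}p_i\}\{f(\tau,x)-f_i(\tau)\}\,p_i^\top v(\tau).
\]
In absolute value, the three factors are at most $CN^{-1}e^{-c|x-X_i|/h}$, $\omega_n(1+|x-X_i|/h)$ and $C\sqrt{L/N}$. The sum is therefore $O(\omega_n\sqrt{L/N})$. With $\eta_n=\epsilon_n+\omega_n\sqrt{L/N}$, we obtain
\[
F\{\hat Q(\tau|x)|x\}=\tau+\mathbb Z(x,\tau)+O(\eta_n).
\]
Define
\[
\mathcal M=\sup_{(x,\tau)\in\mathcal D}\max\{\mathbb Z(x,\tau-w)-w,\ -\mathbb Z(x,\tau+w)-w\},
\]
so that $\Pi(w)=\P(\mathcal M\le0)$. Apply $F(\cdot|x)$, which is strictly increasing on the relevant interval, to the inequalities in \eqref{eq:cc}. On the above event, \eqref{eq:cc} holds if $\mathcal M\le-C\eta_n$ and fails if $\mathcal M>C\eta_n$.

We now use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1). For a centred Gaussian vector $(\xi_1,\dots,\xi_r)$ with variances at least $\sigma^2$ and any numbers $t_j$, it states that
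\[
\P(\xi_j\le t_j+\epsilon\text{ for all }j)-\P(\xi_j\le t_j\text{ for all }j)\le C\epsilon\sqrt{\log(2r)}/\sigma .
\]
By (B1), the variance of $\mathbb Z$ is at least $c/N$ on $\cX\times T$. Fix $\epsilon>0$. By (B1) and the Brownian modulus of continuity, we can divide $\cX\times T$ into $(n+1/\epsilon)^C$ boxes such that, with probability at least $1-\epsilon$, the oscillation of $\mathbb Z$ is at most $\epsilon$ on each box. For each box and each sign, keep one value of $\pm\mathbb Z$ and the infimum of the thresholds $w$ that occur there. Nazarov's inequality gives
\begin{equation}\label{eq:anti}
\P(|\mathcal M|\le\epsilon)\le C\epsilon\sqrt{N\log(n+1/\epsilon)} .
\end{equation}
The choice $\epsilon=C\eta_n$ proves Theorem \ref{thm:cc}.

For the corollary, regard $\Pi$ as a function of the constant $c_\alpha$. The supremum $\mathcal M$ is pathwise continuous in this constant, and \eqref{eq:anti} shows that $\P(\mathcal M=0)=0$. Hence $\Pi$ is continuous. It vanishes at zero. At $C\sqrt L$ it is at least $1-1/n$, because $\sup|\mathbb Z|\le C\sqrt{L/N}$ with that probability and $p(x)^\top\Sigma^{-1}p(x)\ge c/N$. In this range $w\le C\sqrt{L/N}\le\tau_0$. So $c_\alpha$ exists.

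Finally, $Q(\tau+w|x)-Q(\tau-w|x)=2w/f(\tau,x)+O(w^2)$ by (A3). The statement about the width now follows from Theorem \ref{thm:main} and \eqref{eq:gauss}.\hfill$\Box$

\end{document}
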